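# Lipschitz Retraction of $n$-Point Sets onto $k$-Point Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X(n)$ be the space of nonempty subsets of a normed space $X$ with at most $n$ points, under the Hausdorff distance. For all $1\le k<n$ we construct a retraction $X(n)\to X(k)$ with Lipschitz constant $O(k+\log^{62}n)$, uniformly in $X$. The best earlier bound was $6n-8$. It follows that the optimal constant has order $k$ in every nonzero normed space once $k\ge\log^{62}n$. For a Hilbert space $H$ we find the optimal order for all $n$ and $k$: it is $k+\sqrt{\min(\dim H,\log n)}$. We also give a concrete $(2n-1)$-Lipschitz retraction $X(n)\to X(n-1)$ for every normed space.

## 0. Introduction

### 0.1. Basic setup

For a metric space $X$, the finite subset space $X(n)$ is the set of nonempty $A\subset X$ with $|A|\le n$, equipped with the Hausdorff distance $d_H$. A retraction $r:X(n)\to X(k)$ replaces $n$ data points by at most $k$ representatives, and changes nothing if there are at most $k$ points to begin with. Its stability is measured by $\operatorname{Lip}(r)$. As in [12], put
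$$\Lambda_{n,k}(X):=\inf\{\operatorname{Lip}(r): r \text{ is a retraction of } X(n)\text{ onto } X(k)\},\qquad 1\le k<n .$$

### 0.2. Motivation and related work

Lipschitz retractions $X(n)\to X(n-1)$ were found for Hilbert spaces by Kovalev [10] and for Hadamard spaces by Bačák and Kovalev [5]. For an arbitrary normed space, Akofor [1, 2] obtained Lipschitz retractions onto $X(1)$ and $X(2)$, using the selectors of Shvartsman [15]. His retractions $X(n)\to X(n-1)$ are Hölder continuous on bounded sets, and he proved that Lipschitz ones exist when $\dim X<\infty$.

Kovalev recently settled the existence problem. He proved in [12] that $\Lambda_{n,k}(X)\le 6n-8$ for every normed space, and in [11] that $X(n)$ is an absolute Lipschitz retract whenever $X$ is.

For lower bounds we use a theorem of Akofor and Kovalev [3, Theorem 1.3]. If $X$ is a normed space or a Hadamard space with more than one point, then every retraction $X(m)\to X(m-1)$ has Lipschitz constant at least $m-3$. Restricting a retraction to $X(k+1)$ gives
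$$\Lambda_{n,k}(X)\ge\max(1,k-2)\ge k/3. \tag{0.1}$$
So the known upper bound depends only on $n$, and the known lower bound only on $k$. They have the same order only when $k$ is comparable to $n$.

### 0.3. Objectives and contributions

We show that the linear growth is caused by $k$ alone. Below, $C$ and $c$ are positive absolute constants.

**Theorem A (Normed spaces).** *For every normed space $X$ and all $1\le k<n$, there is a retraction $r:X(n)\to X(k)$ with $r(A)\subset\operatorname{Conv}(A)$ and*
$$\operatorname{Lip}(r)\le C\big(k+\log^{62}n\big).$$
*In particular, if $X\ne\{0\}$ and $k\ge\log^{62}n$, then $k/3\le\Lambda_{n,k}(X)\le Ck$.*

**Theorem B (Hilbert spaces).** *For every Hilbert space $H\neq\{0\}$ and all $1\le k<n$,*
$$c\Big(k+\sqrt{\min(\dim H,\log n)}\Big)\le\Lambda_{n,k}(H)\le C\Big(k+\sqrt{\min(\dim H,\log n)}\Big).$$

Theorem A improves the order of the bound $6n-8$ whenever $k=o(n)$. For $k=n-1$ only the numerical constant can be improved. A short argument gives, in every normed space, the constant that [12] obtains for $\ell^\infty$.

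**Theorem C (Consecutive retractions).** *For every normed space $X$ and $n\ge2$, we have $\Lambda_{n,n-1}(X)\le 2n-1$.*

The exponent $62$ has not been optimized, and we do not determine the best one. By Theorem B it is at least $1/2$.

### 0.4. Descriptive summary

Section 1 reduces the construction of a retraction to the choice of centers for single-linkage clusters, which also underlie [12]. Sections 2 and 3 prove Theorems C and B.

Sections 4–7 prove Theorem A. The difficulty is that a set does not record multiplicities, so the arithmetic mean of its points is discontinuous. We need weights on the points that vary slowly with the set. Continuous weights of this kind are studied in [6], also by averaging over a distance threshold.

Section 4 defines such weights and gives a crude example. Section 5 constructs a functional that varies slowly but is only almost linear. Section 6 uses given weights to make this functional exactly linear. The result depends so weakly on the given weights that iteration produces weights of polylogarithmic speed. Section 7 turns them into cluster centers. The use of smooth partitions of unity to get logarithmic losses is in the spirit of Lee and Naor [13].

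### 0.5. Notation and conventions

Normed spaces are real, $d(x,y)=\|x-y\|$, and $v_+=\max(v,0)$. The constants $C,c$ may change from line to line. When two sets $A,B$ are compared, $\varepsilon$ always denotes $d_H(A,B)$. The relation $a=e^{\pm\theta}b$ means $e^{-\theta}b\le a\le e^{\theta}b$. We write $\operatorname{lip}g$ for the pointwise Lipschitz constant of $g$. Measures are nonnegative and finitely supported, $\nu(f)=\int f\,d\nu$, and $|\nu|=\nu(1)$.

## 1. Clusters and threshold averaging

Fix $1\le k<n$.

**Definition 1.1 (Cluster, Covering diameter).** For $a\in A$ and $\tau\ge0$, the *$\tau$-cluster* $Q^A_\tau(a)$ is the set of points joined to $a$ by a chain in $A$ with steps of length at most $\tau$. The *covering diameter* $t(A)$ is the least $t$ such that $A$ is a union of at most $k$ sets, called *pieces*, of diameter at most $t$.

Clearly $t(A)=0$ if and only if $|A|\le k$, and $|t(A)-t(B)|\le2\varepsilon$.

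**Lemma 1.2 (Geometry of clusters).**

(i) *Let $a,a'\in A$ and $b,b'\in B$ satisfy $d(a,b),d(a',b')\le\varepsilon$, and let $\tau\ge2\varepsilon$. Then*
$$a'\in Q^A_{\tau-2\varepsilon}(a)\ \Rightarrow\ b'\in Q^B_\tau(b)\ \Rightarrow\ a'\in Q^A_{\tau+2\varepsilon}(a).$$

(ii) *If $\tau\ge t(A)$, then $Q=Q^A_\tau(a)$ contains a sequence $a=y_0,\dots,y_m$ with $\sum d(y_{i-1},y_i)\le6k\tau$ such that each point of $Q$ is within $\tau$ of some $y_i$. In particular, $\operatorname{diam}Q\le8k\tau$.*

*Proof.* (i) Replace each point of a chain by a point of the other set within distance $\varepsilon$.

(ii) The cluster is a union of pieces. Choose a point in each, including $a$. Join two chosen points when their pieces are within $\tau$ of each other. This graph is connected, has at most $k$ vertices, and its edges have length at most $3\tau$. Walk around a spanning tree. ∎

**Lemma 1.3 (Threshold averaging).** *Let $X$ be a normed space and $K\ge1$. Suppose that for each $A\in X(n)$ with $t=t(A)>0$, and each $a\in A$, we have a piecewise constant map $\gamma_{A,a}:[t,2t]\to\operatorname{Conv}(A)$ such that $\gamma_{A,a}(\tau)$ depends on $a$ only through $Q^A_\tau(a)$. Assume the following.*

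(a) *$\|\gamma_{A,a}(\tau)-a\|\le Kt$.*

(b) *For each $A$, $a$ and each unit functional $\xi\in X^*$, there is a nondecreasing $V:[t,2t]\to[0,Kt]$ such that*
$$|\xi(\gamma_{A,a}(\tau)-\gamma_{B,b}(\tau))|\le K\varepsilon+V(\tau+2\varepsilon)-V(\tau-2\varepsilon)$$
*whenever $\varepsilon\le t/10$, $b\in B$, $d(a,b)\le\varepsilon$ and $t+2\varepsilon\le\tau\le2t-4\varepsilon$.*

*Then there is a retraction $r:X(n)\to X(k)$ with $r(A)\subset\operatorname{Conv}(A)$ and $\operatorname{Lip}(r)\le CK$.*

*Proof.* Put $F_A(a)=\frac1t\int_t^{2t}\gamma_{A,a}(\tau)\,d\tau$, and $F_A(a)=a$ if $t=0$. This map is constant on each piece, so $r(A):=F_A(A)$ is a retraction onto $X(k)$. It suffices to show that $\|F_A(a)-F_B(b)\|\le CK\varepsilon$ when $d(a,b)\le\varepsilon$.

If $\varepsilon>t/10$, then $t(A),t(B)\le12\varepsilon$ and (a) gives the claim.

Otherwise, let $T=[t+2\varepsilon,2t-4\varepsilon]$, which lies in $[t(B),2t(B)]$. The vectors $F_A(a)-a$ and $F_B(b)-a$ are averages of functions bounded by $CKt$. Both averaging densities differ from $t^{-1}1_T$ by at most $C\varepsilon/t$ in $L^1$. Hence (b) gives
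$$|\xi(F_A(a)-F_B(b))|\le CK\varepsilon+\frac1t\int_T\big(V(\tau+2\varepsilon)-V(\tau-2\varepsilon)\big)d\tau\le CK\varepsilon+4K\varepsilon .$$
Take the supremum over $\xi$. ∎

## 2. Concrete retractions $X(n)\to X(n-1)$

*Proof of Theorem C.* Let $\delta_n(A)$ be the minimum distance between distinct points of $A$ if $|A|=n$, and $0$ otherwise. If $\delta=\delta_n(A)>0$, let
$$F_A(a)=\int_\delta^\infty \operatorname{Avg}\big(Q^A_\tau(a)\big)\,\frac{\delta\,d\tau}{\tau^2},$$
where $\operatorname{Avg}$ is the arithmetic mean. If $\delta=0$, let $F_A(a)=a$. The two points of a closest pair have the same image, so $r(A)=F_A(A)$ is a retraction onto $X(n-1)$.

**1. Displacement.** Insert the edges of the complete graph on $A$ in order of length. The component of $a$ grows as $\{a\}=Q_0\subset\dots\subset Q_m=A$, where $Q_l$ is formed by an edge of length $\tau_l$. With $v_l=\operatorname{Avg}(Q_l)-\operatorname{Avg}(Q_{l-1})$,
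$$F_A(a)=a+\sum_l\frac{\delta}{\tau_l}v_l. \tag{2.1}$$
If a set of $p$ points is connected by steps of length at most $\tau$, its mean is within $\tau(p-1)/2$ of each of its points. So the means of $Q_{l-1}$ and $Q_l\setminus Q_{l-1}$ differ by at most $\tau_l|Q_l|/2$. Therefore
$$\|v_l\|\le\tfrac12\tau_l\,|Q_l\setminus Q_{l-1}|,\qquad \sum_l\frac{\|v_l\|}{\tau_l}\le\frac{n-1}2. \tag{2.2}$$
Thus $\|F_A(a)-a\|\le(n-1)\delta_n(A)/2$. If $\delta_n(A),\delta_n(B)\le2\varepsilon$, this already gives $d_H(r(A),r(B))\le(2n-1)\varepsilon$.

**2. Matched sets.** In the remaining case, both sets have $n$ points and can be enumerated so that $d(a_i,b_i)\le\varepsilon$ [2, §1.3]. Following a device from [12], interpolate linearly both the points and their mutual distances, and define clusters by the interpolated distances. These dominate the distances between the interpolated points, so (2.2) remains valid.

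Split the parameter interval into finitely many closed intervals on which one ordering of the edges works. On each, differentiate (2.1). The motion of the points contributes at most $\varepsilon$, because (2.1) is a convex combination. Also $|(\delta/\tau_l)'|\le4\varepsilon/\tau_l$, since $\delta\le\tau_l$ and both move with speed at most $2\varepsilon$. By (2.2), the total speed is at most $\varepsilon+2(n-1)\varepsilon$. ∎

## 3. Finite subsets of Hilbert spaces

Put $\ell=\sqrt{\min(\dim H,\log n)}$.

**Proposition 3.1 (Upper bound).** *$\Lambda_{n,k}(H)\le C(k+\ell)$.*

*Proof.* Let $g$ be a standard Gaussian vector in a finite-dimensional subspace containing the vectors involved. The choice of subspace does not affect the expectations below. For any $n^2$ vectors $v$ of norm at most $1$, the standard Gaussian maximal inequality gives
$$\big\|\max_v|\langle g,v\rangle|\big\|_{L^2}\le C\ell. \tag{3.1}$$
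Let $h_Q(g)=\max_{q\in Q}\langle g,q\rangle$. The Steiner point $\mathbb E[h_Q(g)g]=\mathbb E[\nabla h_Q(g)]$ lies in $\operatorname{Conv}(Q)$. Let $\gamma_{A,a}(\tau)$ be the Steiner point of $Q^A_\tau(a)$. Condition (a) of Lemma 1.3 follows from Lemma 1.2(ii).

For (b) we telescope along nested sets, as is done for Steiner points in [8]. Identify $\xi$ with a unit vector and set
$$V(\tau)=\mathbb E\Big[|\langle g,\xi\rangle|\,\big(h_{Q^A_\tau(a)}(g)-\langle g,a\rangle\big)\Big].$$
This is nonnegative and nondecreasing. By Lemma 1.2(ii), the last factor is at most $\sum_i|\langle g,y_i-y_{i-1}\rangle|$ plus the maximum of $|\langle g,x-y\rangle|$ over $x,y\in A$ with $d(x,y)\le\tau$. So $V(2t)\le C(k+\ell)t$ by (3.1).

Let $Z$ be the maximum of $|\langle g,a'-b'\rangle|$ over $a'\in A$, $b'\in B$ with $d(a',b')\le\varepsilon$. Lemma 1.2(i) gives
$$\big|h_{Q^A_\tau(a)}-h_{Q^B_\tau(b)}\big|\le h_{Q^A_{\tau+2\varepsilon}(a)}-h_{Q^A_{\tau-2\varepsilon}(a)}+Z .$$
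Multiply by $|\langle g,\xi\rangle|$ and take expectations. Since $\|Z\|_{L^2}\le C\ell\varepsilon$, we obtain (b). ∎

The smoothing step in the next proof is modeled on the lower bound for Lipschitz extension in [9].

**Proposition 3.2 (Lower bound).** *If $1\le m\le\dim H$ and $n\ge121^m+k-1$, then $\Lambda_{n,k}(H)\ge\sqrt m/26$.*

*Proof.* Let $r$ be a retraction with constant $L$. By composing with an orthogonal projection we may assume $H=\mathbb R^m$.

**1. A family of finite sets.** Let $P$ be a maximal $1$-separated subset of the ball $B_T$ of radius $T\ge1$ about the origin. For $x\in B_T$, let $\lambda(x)=(|x-p|)_{p\in P}$. Let $\Omega\subset\mathbb R^P$ be the open $1$-neighborhood of $\lambda(B_T)$ in the maximum norm.

Call $(p,q)\in P^2$ *admissible* for $\lambda\in\Omega$ if $\lambda_p\le3$ and $\lambda_q\le4$. With $\chi(v)=\min(1,v_+)$, put
$$A_\lambda=\big\{p+\chi(3-\lambda_p)\chi(4-\lambda_q)(q-p):(p,q)\text{ admissible}\big\}.$$
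If $\|\lambda-\lambda(x)\|_\infty<1$, then some $\lambda_p<2$, and admissible pairs lie within $5$ of $x$. So $A_\lambda$ is nonempty and lies within $5$ of $x$. Comparing volumes gives $|A_\lambda|\le121^m$.

Let $\theta=\|\lambda-\lambda'\|_\infty\le1$. We claim that $d_H(A_\lambda,A_{\lambda'})\le20\theta$. A pair admissible for both gives two points at most $20\theta$ apart. If $(p,q)$ is admissible for $\lambda$ only, its point is within $10\theta$ of $p$. Choose $p'$ with $\lambda'_{p'}<2$. Then $(p',p)$ is admissible for $\lambda'$, and its point is also within $10\theta$ of $p$. The claim follows by symmetry.

**2. A divergence estimate.** Let $W$ consist of $k-1$ points at distance more than $100(L+T)$ from the origin and from each other. If $\|\lambda-\lambda(x)\|_\infty<1$, then $r(A_\lambda\cup W)$ is within Hausdorff distance $5L$ of $\{x\}\cup W$. So it has exactly one point $G(\lambda)$ within $5L$ of $x$, and its other points are near $W$. The map $G:\Omega\to\mathbb R^m$ is locally $20L$-Lipschitz.

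Mollify $G$ at radius $1/2$ to get $G_*$, and put $F(x)=G_*(\lambda(x))$. Then $|F(x)-x|\le5L$. For every $u\in\mathbb R^m$ we have $\sum_p|\langle u,\partial_pG_*\rangle|\le20L|u|$. Averaging over a Gaussian $u$ gives $\sum_p|\partial_pG_*|\le26L\sqrt m$.

Each $\lambda_p(x)$ is $1$-Lipschitz, so $\operatorname{div}F\le26L\sqrt m$ almost everywhere. By the divergence theorem, the mean of $\operatorname{div}F$ over $B_T$ is at least $m-5Lm/T$. Let $T\to\infty$. ∎

*Proof of Theorem B.* The upper bound is Proposition 3.1. Proposition 3.2 and (0.1) give
$$\Lambda_{n,k}(H)\ge c\Big(k+\sqrt{\min(\dim H,\log(n-k+1))}\Big).$$
Finally, $\log n\le\log k+\log(n-k+1)$. ∎

## 4. Weight systems

From now on $M=\ell^\infty(\Gamma)$ for a nonempty set $\Gamma$, and
$$R=\lceil C_0\log n\rceil,\qquad \rho_j=R^{-j}.$$
Here $C_0$ is a large absolute constant. Thus $R$ exceeds any prescribed constant, and $e^{-cR}$ is smaller than any prescribed power of $1/(nR)$. The constants $C$ in estimates involving $R$ do not depend on $C_0$.

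**Definition 4.1 (Log-Lipschitz functions).** The class $\mathcal C(s)$ consists of the functions $f\ge0$ with $f(x)\le e^{d(x,y)/s}f(y)$ for all $x,y$.

This class is closed under sums and maxima, and it grows as $s$ decreases. Under products, the values of $1/s$ add. On any normed space,
$$\Phi\in\mathcal C(s),\quad |g|\le\Phi,\quad s\operatorname{lip}g\le\Phi\quad\Longrightarrow\quad 2\Phi+g\in\mathcal C(s/3), \tag{4.1}$$
because $\operatorname{lip}(2\Phi+g)\le3\Phi/s\le3(2\Phi+g)/s$.

**Definition 4.2 (Weight system, Speed).** A *weight system of speed* $L\ge1$ assigns to each $A\in M(n)$ a measure $\nu_A$ on $M$ such that, for all $f\in\mathcal C(1)$:

- (W1) $\nu_A$ is supported within distance $1$ of $A$;
- (W2) $\frac14\max_Af\le\nu_A(f)\le4n\max_Af$;
- (W3) $\nu_B(f)\le e^{L\varepsilon}\nu_A(f)$.

Any $A,B\in M(n)$ are joined in $M(n)$ by a path of length at most $2\varepsilon$ [2, §2.1]. So, at the cost of doubling $L$, it suffices to check (W3) for $\varepsilon$ below a fixed positive number.

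**Lemma 4.3 (A crude system).** *There is a weight system of finite speed.*

*Proof.* Let $\vee Q$ be the coordinatewise maximum of $Q$. It is $1$-Lipschitz in $Q$ and lies within $\operatorname{diam}Q$ of each point of $Q$. Put
$$\nu_A(f)=n\int_0^{1/n}\sum_{Q\text{ a }\tau\text{-cluster of }A}f(\vee Q)\,d\tau .$$
These clusters have diameter at most $1$, which gives (W1) and (W2).

Suppose $\tau$ is not within $2\varepsilon$ of any $d(a,a')$ with $a,a'\in A$. By Lemma 1.2(i), the $\tau$-clusters of $A$ and $B$ are then paired bijectively at Hausdorff distance at most $\varepsilon$. The other values of $\tau$ have measure at most $4n^2\varepsilon$. So (W3) holds with $L=Cn^4$. ∎

**Definition 4.4 (Smoothing operators).** Fix a weight system of speed $L$. For $s>0$, let $\nu^s_A$ be the image of $\nu_{(R/s)A}$ under dilation by $s/R$. It is supported within $s/R$ of $A$, and for $f\in\mathcal C(s/R)$ it satisfies (W2) and
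$$\nu_B^s(f)=e^{\pm LR\varepsilon/s}\nu_A^s(f). \tag{4.2}$$
Put
$$\varphi^s_{A,z}(x)=\frac{e^{-d(x,z)/s}}{\nu^s_A(e^{-d(x,\cdot)/s})},\qquad S^s_Af(x)=\int\varphi^s_{A,z}(x)f(z)\,d\nu^s_A(z).$$
Thus $\int\varphi^s_{A,z}\,d\nu^s_A(z)=1$, and $S^s_A$ is a Markov operator.

**Lemma 4.5 (Properties of smoothing).**

(i) *The function $\varphi^s_{A,z}(x)$ is in $\mathcal C(s/2)$ in the variable $x$ and in $\mathcal C(s)$ in the variable $z$. Also $\varphi^s_{B,z}=e^{\pm LR\varepsilon/s}\varphi^s_{A,z}$. For $f\ge0$ we have $S^s_Af\in\mathcal C(s/2)$, and for $f\in\mathcal C(2s/R)$ we have $S^s_Bf=e^{\pm2LR\varepsilon/s}S^s_Af$.*

(ii) *If $\operatorname{dist}(x,A)\le2s$ and $0\le\theta\le1$, then $S^s_A(e^{\theta d(x,\cdot)/s})(x)\le e^{\theta R}$.*

(iii) *If $\operatorname{dist}(x,A)\le2s$, $LR\varepsilon\le s$ and $\operatorname{lip}g\le\sigma e^{d(x,\cdot)/(Rs)}$, then*
$$|S^s_Ag(x)-g(x)|\le eRs\sigma,\qquad |S^s_Bg(x)-S^s_Ag(x)|\le CLR^2\sigma\varepsilon .$$

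*Proof.* Part (i) follows from the definitions and (4.2).

For $\theta=1$, the left side of (ii) is at most $16e^2n\le e^R$ by (W2). Jensen's inequality gives the other values of $\theta$.

For (iii), let $\Phi=Rs\sigma e^{d(x,\cdot)/(Rs)}$. Integration along segments gives $|g-g(x)|\le\Phi$, and (ii) gives $S^s_A\Phi(x)\le eRs\sigma$. This proves the first estimate. For the second, apply (i) to $2\Phi$ and to $2\Phi+g-g(x)$, using (4.1). ∎

We need two more tools, neither of which involves a weight system. The first is a functional covering number, as in [4].

**Lemma 4.6 (Covering functional).** *For $f:A\to[0,\infty)$, let*
$$N^s_A(f)=\min\Big\{|q|: q\text{ is a measure on }A,\ \ q(e^{-d(a,\cdot)/s})\ge f(a)\text{ for all }a\in A\Big\}.$$

(i) *$N^s_A$ is monotone and sublinear, and $\max f\le N^s_A(f)\le n\max f$.*

(ii) *If $f'(b)\le f(a)$ whenever $a\in A$, $b\in B$ and $d(a,b)\le\varepsilon$, then $N^s_B(f')\le e^{2\varepsilon/s}N^s_A(f)$.*

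(iii) *There is a measure $p$ on $A$ such that $p(f)\le N^s_A(f)$ for all $f\ge0$, and $N^s_A(f)\le n^{2s/u}p(f)$ for all $u>0$ and $f\in\mathcal C(u)$.*

*Proof.* Part (i) is clear. For (ii), move each atom of $q$ to a point of $B$ within $\varepsilon$, and multiply by $e^{2\varepsilon/s}$.

For (iii), write $K(a,y)=e^{-d(a,y)/s}$. By linear programming duality, $N^s_A(f)$ is the maximum of $p(f)$ over measures $p$ on $A$ with $Kp\le1$. Let $p$ and $q$ be optimal for $f=1$. Then $|p|=|q|\le n$. By complementary slackness, $Kq=1$ on the support of $p$, and $Kp=1$ on the support of $q$.

If $|w|\le n$ and $Kw(a)\ge1$, then Hölder's inequality gives $\sum_yw_yK(a,y)e^{-d(a,y)/u}\ge n^{-s/u}$. So for $f\in\mathcal C(u)$,
$$\sum_yw_yK(a,y)f(y)\ge n^{-s/u}f(a).$$
With $w=q$, this shows that $N^s_A(f)\le n^{s/u}q(f)$. With $w=p$, it shows that
$$p(f)=\sum_yq_y\sum_ap_aK(y,a)f(a)\ge n^{-s/u}q(f).\qquad∎$$

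Call $a\in A$ *$\rho$-isolated* if no $b\in A$ satisfies $\rho<d(a,b)<6\rho$.

**Lemma 4.7 (Collapsing maps).** *For $\rho>0$ there are maps $\pi_{A,\rho}:M\to M$ such that*
$$d(\pi_{A,\rho}(x),x)\le3\rho,\qquad d(\pi_{A,\rho}(x),\pi_{B,\rho}(y))\le2d(x,y)+3\varepsilon,$$
*and $\pi_{A,\rho}$ is constant on the closed ball $\overline B_\rho(a)$ whenever $a$ is $\rho$-isolated.*

*Proof.* Let $\mathbf 1\in M$ be the constant vector, and put
$$\pi_{A,\rho}(x)=x\vee\bigvee_{b\in A}\Big(b+\big(\rho-2(d(x,b)-2\rho)_+\big)\mathbf 1\Big).$$
The Lipschitz estimate is immediate. The term indexed by $b$ is at most $x+3\rho\mathbf 1$, and it is at most $x$ if $d(x,b)\ge5\rho$. So if $a$ is $\rho$-isolated and $d(x,a)\le\rho$, the value is $\vee(A\cap\overline B_\rho(a))+\rho\mathbf 1$. ∎

For a finite set $\mathcal K$ of positive integers, put
$$\Pi^{\mathcal K}_Af=\frac1{|\mathcal K|}\sum_{j\in\mathcal K}f\circ\pi_{A,\rho_j}.$$

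## 5. An almost linear functional

We fix the following parameters:
$$I=R^4+2,\quad J=I+1+R^{10},\quad \mathcal I=\{1,\dots,I-2\},\quad \mathcal J=\{I+2,\dots,J\},$$
$$\delta=R^{-8},\qquad \eta=R^{-19},\qquad s_j=\rho_{j+22}.$$
For $x\in M$, let $\alpha_A(x)$ be the fraction of $j\in\mathcal I$ for which $\pi_{A,\rho_j}$ is not constant on $\overline B_{\rho_j/2}(x)$.

**Proposition 5.1 (Almost linear functional).** *For each $A\in M(n)$ there are a functional $U_A$ on the nonnegative functions on $M$ and a measure $\mu_A$ with the following properties. Put $\Delta_A=U_A-\mu_A$.*

(i) *If $\psi\in\mathcal C(u)$, $u\le1$ and $\varepsilon\le s_J$, then $U_B(\psi)=e^{\pm CR^{51}\varepsilon/u}U_A(\psi)$.*

(ii) *If $\psi,\psi'\in\mathcal C(\rho_{I+1})$, then $\delta\mu_A(\psi)\le\Delta_A(\psi)\le3\delta\mu_A(\psi)$, and*
$$\psi'=e^{\pm\theta}\psi\quad\Longrightarrow\quad\Delta_A(\psi')=e^{\pm5\theta}\Delta_A(\psi).$$

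(iii) *The measure $\mu_A$ is supported within $\rho_{I+1}$ of $A$. For $f\in\mathcal C(1)$,*
$$\tfrac12\max_Af\le\mu_A(f)\le2n\max_Af,\qquad \mu_A(\alpha_Af)\le CR^{-3}\mu_A(f).$$

No continuity of $\mu_A$ in $A$ is claimed.

*Proof.* We proceed in six steps.

**1. Definition of the functionals.** For $0\le j\le J$, let $N_j=N_A^{s_j}$, and let $p_j$ be its measure from Lemma 4.6(iii). Let $Z_0=\{0\}$ and $Z_1=[1/3,7]$. For $1\le j\le J$, $i\in\{0,1\}$ and $x,a\in A$, put
$$\kappa^i_{j,x}(a)=\exp\big(-\operatorname{dist}(d(x,a),\rho_jZ_i)/\rho_{j+1}\big).$$
This kernel is in $\mathcal C(\rho_{j+1})$ in each variable. For $f:A\to[0,\infty)$, define
$$P_jf(x)=\frac12\sum_{i}\frac{p_j(\kappa^i_{j,x}f)}{p_j(\kappa^i_{j,x})},\qquad \widetilde P_jf(x)=\frac12\sum_{i}\frac{N_j(\kappa^i_{j,x}f)}{N_j(\kappa^i_{j,x})},$$
$$T_jf(x)=\min_{y\ge0}\Big[y+(1+\eta)\widetilde P_j\big((f-y)_+\big)(x)\Big].$$
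The last formula is borrowed from the theory of conditional value-at-risk [14]. All three operators are monotone and sublinear, and $P_j$ is a Markov operator. Since $\widetilde P_j1=1$ and $f\le y+(f-y)_+$, we have $\widetilde P_j\le T_j\le(1+\eta)\widetilde P_j$. Set
$$U^0=N_0T_1\cdots T_J,\qquad \mu^0=p_0P_1\cdots P_J,$$
$$U_A=U^0\,\Pi^{\mathcal J}_A,\qquad \mu_A=(1+2\delta)^{-1}\mu^0\,\Pi_A^{\mathcal J}.$$

**2. Comparison with the linear chain.** By Lemma 4.6(iii), $N_j=e^{\pm\eta}p_j$ on $\mathcal C(\rho_{j+2}/3)$. Hence $T_jf=e^{\pm2\eta}P_jf$ for $f\in\mathcal C(\rho_{j+2}/2)$. Moreover, $P_{j+1}f\in\mathcal C(\rho_{j+2}/2)$ for every $f\ge0$. Replacing $T_J,\dots,T_1,N_0$ in turn, we get
$$U^0(f)=e^{\pm CR^{-9}}\mu^0(f)\qquad\text{for } f\in\mathcal C(\rho_{J+1}). \tag{5.1}$$

**3. Displacement estimates.** For $\kappa=\kappa^i_{j,x}$, Lemma 4.6 gives
$$\frac{p_j(\kappa f)}{p_j(\kappa)}\le2\frac{N_j(\kappa f)}{N_j(\kappa)}\le2n\frac{\max(\kappa f)}{\max\kappa}. \tag{5.2}$$
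We have $\max\kappa\ge\kappa(x)\ge e^{-R/3}$. So if $d(x,a)\ge8\rho_j$, then $\kappa(a)/\max\kappa\le\exp(-R\,d(x,a)/(12\rho_j))$. Consequently $P_j$ and $\widetilde P_j$, applied to $e^{d(x,\cdot)/\rho_j}$, are at most $C$ at $x$.

If $f\in\mathcal C(u)$ and $u\ge\rho_j$, then
$$|f-f(x)|\le f(x)\big(e^{d(x,\cdot)/u}-1\big)\le f(x)\frac{\rho_j}u\,e^{d(x,\cdot)/\rho_j}.$$
Using sublinearity, and taking $y=f(x)$ in the definition of $T_j$, we conclude that
$$P_jf,\ \widetilde P_jf,\ T_jf=e^{\pm C\rho_j/u}f\qquad\text{for } f\in\mathcal C(u),\ u\ge\rho_{j-1}/2. \tag{5.3}$$
By monotonicity and homogeneity, the same estimate holds for compositions of these operators over the levels $j,\dots,J$. In particular, $\mu_A(f)=(1+O(1/R))N_0(f)$ for $f\in\mathcal C(1)$. Together with Lemmas 4.6(i) and 4.7, this proves (iii) except for its last inequality.

**4. Speed of $U_A$.** Let $\psi\in\mathcal C(u)$ be positive, with $u\le1$. Put $f^A_{J+1}=\Pi^{\mathcal J}_A\psi\in\mathcal C(u/2)$ and $f^A_j=T_jf^A_{j+1}$. Define $f_j^B$ in the same way. We show by downward induction that
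$$f^B_j(b)\le e^{\ell_j\varepsilon}f^A_j(a)\qquad\text{whenever } a\in A,\ b\in B,\ d(a,b)\le\varepsilon,$$
where $\ell_{J+1}=5/u$ and $\ell_j=\ell_{j+1}+CR^{41}/u$. The case $j=J+1$ follows from Lemma 4.7.

Let $y$ be optimal for $T_jf^A_{j+1}(a)$, and put $v=\widetilde P_j((f^A_{j+1}-y)_+)(a)$. Use $ye^{\ell_{j+1}\varepsilon}$ as a competitor for $B$ at $b$. Apply Lemma 4.6(ii) to the numerators and denominators of $\widetilde P_j$. This gives
$$f^B_j(b)\le e^{\ell_{j+1}\varepsilon}\big[y+(1+\eta)e^{8\varepsilon/s_j}v\big]\le e^{\ell_{j+1}\varepsilon}\big[f^A_j(a)+Cv\varepsilon/s_j\big].$$
Since $\rho_j/(\eta s_j)=R^{41}$, it remains to show that
$$v\le C\frac{\rho_j}{\eta u}f^A_j(a).$$
If $\rho_{j-1}>u$, this follows from $v\le f_j^A(a)$. If $\rho_{j-1}\le u$, then (5.3) shows that $T_jf^A_{j+1}$ and $\widetilde P_jf^A_{j+1}$ are both $e^{\pm C\rho_j/u}f^A_{J+1}$. Hence
$$\eta v\le T_jf^A_{j+1}(a)-\widetilde P_jf^A_{j+1}(a)\le C\frac{\rho_j}{u}f^A_j(a).$$
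This completes the induction. We have $\ell_1\le CR^{51}/u$, so Lemma 4.6(ii) for $N_0$ and symmetry prove (i).

**5. Isolation at most scales.** Let $0\le j_0<j_1\le J$. Let $\beta(a)$ be the fraction of $j\in(j_0,j_1]$ for which $a$ is not $\rho_j$-isolated. We claim that
$$\mu^0(\beta f)\le\frac{CR}{j_1-j_0}\,\mu^0(f)\qquad\text{for } f\in\mathcal C(\rho_{j_0}). \tag{5.4}$$

Run the Markov chain $x=x_{j_0},\dots,x_J$ with transitions $P_j$, starting from any $x\in A$. At step $j$, draw candidates $x^0_j$ and $x^1_j$ from the two kernels, and let a fair coin select $x_j$. Call the step *regular* if the following hold:

- $d(x_{j-1},x_j^0)\le\rho_j/12$ and $d(x_{j-1},x^1_j)\le8\rho_j$;
- if some point of $A$ has distance in $\rho_jZ_1$ from $x_{j-1}$, then the event $E_j=\{d(x_{j-1},x^1_j)\ge\rho_j/4\}$ occurs.

A step can be irregular only if one of the candidates has $\kappa\le e^{-R/12}\max\kappa$. By (5.2), this has probability at most $4ne^{-R/12}$. So the event $G$ that all steps are regular satisfies $\mathbb P(G^c)\le e^{-R/20}$.

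On $G\setminus E_j$, no point of $A$ has distance in $[\rho_j/3,7\rho_j]$ from $x_{j-1}$. Also $d(x_{j-1},x_J)\le\rho_j/4+9\rho_{j+1}\le\rho_j/3$. So $x_J$ is $\rho_j$-isolated on this event.

Let $n_j=|A\cap\overline B_{9\rho_{j+1}}(x_j)|$. In a regular step, the balls of radius $9\rho_{j+1}$ about the two candidates lie in $\overline B_{9\rho_j}(x_{j-1})$. On $E_j$ they are disjoint, so averaging over the coin lowers $\log_2n_j$ by at least $1$. Therefore
$$\mathbb P(E_j)\le\mathbb E\log_2n_{j-1}-\mathbb E\log_2n_j+(1+\log_2n)\,4ne^{-R/12}.$$
Summing gives $\sum_j\mathbb P(E_j)\le R$, and so $\mathbb E[\beta(x_J)1_G]\le R/(j_1-j_0)$.

On $G$ we have $f(x_J)\le ef(x)$. By (5.3), $\mathbb Ef(x_J)^2\le Cf(x)^2$ and $\mathbb Ef(x_J)\ge f(x)/2$. Using Cauchy–Schwarz on $G^c$,
$$\mathbb E[\beta(x_J)f(x_J)]\le\Big(\frac{eR}{j_1-j_0}+Ce^{-R/40}\Big)f(x)\le\frac{CR}{j_1-j_0}\,\mathbb Ef(x_J).$$
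Integrating in $x$ against $p_0P_1\cdots P_{j_0}$ proves (5.4).

Take $(j_0,j_1]=\mathcal I$. If $d(x,a)\le\rho_{I+1}$, then $\alpha_A(x)\le\beta(a)$ by Lemma 4.7. Since $\mu_A$ is obtained from a multiple of $\mu^0$ by moving mass at most $\rho_{I+1}$, the last inequality of (iii) follows.

**6. The defect $\Delta_A$.** Let $\psi\in\mathcal C(\rho_{I+1})$, and let $g$ be *any* function with $0\le g\le\psi$. For $j\in\mathcal J$, we have $g_j:=g\circ\pi_{A,\rho_j}\le2\psi$. On $A$, define
$$g^*_j(a)=\max_{b\in A}g_j(b)e^{-d(a,b)/\rho_{J+1}}.$$
Then $g^*_j\in\mathcal C(\rho_{J+1})$ and $g_j\le g_j^*\le2\psi$.

If $a$ is $\rho_j$-isolated, then $g_j$ is constant on $\overline B_{\rho_j}(a)$. Points outside this ball contribute at most $2e^{-R/2}\psi(a)$ to the maximum. So $g_j^*(a)\le g_j(a)+2e^{-R/2}\psi(a)$ at such points.

Average over $j\in\mathcal J$. Then use the monotonicity of $U^0$, together with (5.1) and with (5.4) for $(j_0,j_1]=\mathcal J$. We obtain
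$$U_A(g)\le\mu^0(\Pi^{\mathcal J}_Ag)+CR^{-9}\mu^0(\psi).$$
Applied to $\Pi^{\mathcal J}_A\psi$, (5.1) also gives $U_A(\psi)\ge(1-CR^{-9})\mu^0(\Pi^{\mathcal J}_A\psi)$. Since $\Pi^{\mathcal J}_A\psi=e^{\pm3/R}\psi$ and $\delta=R^{-8}$, it follows that
$$\Delta_A(g)\le3\delta\mu_A(\psi),\qquad \Delta_A(\psi)\ge\delta\mu_A(\psi).$$

Finally, suppose $\psi'=e^{\pm\theta}\psi$ with $\theta>0$. Write $\psi'=e^{-\theta}\psi+(e^\theta-e^{-\theta})g$ with $0\le g\le\psi$. The functional $\Delta_A$ is sublinear, so
$$\Delta_A(\psi')\le(3e^\theta-2e^{-\theta})\Delta_A(\psi)\le e^{5\theta}\Delta_A(\psi).$$
By symmetry, (ii) follows. ∎

## 6. Reduction of the speed

**Proposition 6.1 (Improvement step).** *If there is a weight system of speed $L$, then there is one of speed $C(R^{57}+L/R)$.*

*Proof.* For $2\le i\le I$, write $\nu^i_A$, $\varphi^i_{A,z}$ and $S^i_A$ for the objects of Definition 4.4 at scale $s=\rho_i$.

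**1. Linearization.** Let $c_i=(1+3\delta)^{1-i}$ and $\psi^{i,B}_{z,w}=\varphi^i_{B,z}\varphi^{i+1}_{B,w}$. Then $\psi^{i,B}_{z,w}\in\mathcal C(\rho_{i+1}/4)\subset\mathcal C(\rho_{I+1})$ for $i<I$. For any functional $\Theta$, define
$$\lambda[\Theta,B](g)=\int\Theta(\varphi^2_{B,z})g(z)\,d\nu^2_B(z)+\sum_{i=2}^{I-1}c_i\iint\Theta(\psi^{i,B}_{z,w})\big(g(w)-g(z)\big)\,d\nu^i_B(z)\,d\nu^{i+1}_B(w).$$
This is linear in $g$ and additive in $\Theta$. When $\Theta$ is a measure, the sum telescopes:
$$\lambda[\mu_A,B](g)=\sum_{i=2}^I\theta_i\,\mu_A(S^i_Bg). \tag{6.1}$$
Here $\theta_i=c_{i-1}-c_i\in[0,3\delta]$ for $i<I$, $\theta_I=c_{I-1}$, and $\sum\theta_i=1$.

Put $\lambda_A=\lambda[U_A,A]$. This functional is a nonnegative measure. Indeed, $\mu_A\le U_A\le(1+3\delta)\mu_A$ on the functions involved. So for $i<I$, the total coefficient of $g(z)\,d\nu^i_A(z)$ is at least
$$\big(c_{i-1}-(1+3\delta)c_i\big)\mu_A(\varphi^i_{A,z})=0,$$
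and for $i=I$ there is no negative term. The new system is
$$\nu'_A(f)=\lambda_A(\Pi^{\mathcal I}_Af).$$
It is supported within $\rho_3+3\rho_1\le1$ of $A$, so (W1) holds.

**2. Size of the terms.** Fix a positive $f\in\mathcal C(1)$ and let $\varepsilon\le s_J/L$. Put $g=\Pi^{\mathcal I}_Af$. Then $g\in\mathcal C(1/2)$ and $g=e^{\pm3/R}f$. For $2\le i<I$, let
$$\Phi_i(z,w)=2\rho_{i-1}\,g(z)\,e^{d(z,w)/\rho_{i-1}}.$$
Then $|g(w)-g(z)|\le\Phi_i$. On $M\times M$ with the sum norm, (4.1) shows that
$$2\Phi_i\ \text{ and }\ 2\Phi_i+g(w)-g(z)\ \text{ belong to }\ \mathcal C(\rho_{i-1}/6). \tag{6.2}$$
For every $x$,
$$\Phi_i(z,w)\le2\rho_{i-1}g(x)\,e^{2d(x,z)/\rho_{i-1}}\,e^{d(x,w)/\rho_{i-1}}.$$
Apply Lemma 4.5(ii) at each $x$ in the support of $\mu_A$. This gives
$$\iint\mu_A(\psi^{i,B}_{z,w})\,\Phi_i\,d\nu^i_B\,d\nu^{i+1}_B\le C\rho_{i-1}\mu_A(f). \tag{6.3}$$
Likewise, $\int\mu_A(\varphi^2_{B,z})g(z)\,d\nu^2_B\le C\mu_A(f)$. In the sums below, we count this single integral as the term $i=1$.

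By (6.3) and Proposition 5.1(ii), $|\lambda[\Delta_A,A](g)|\le C\delta\mu_A(f)$. By (6.1) and Lemma 4.5(iii), $\lambda[\mu_A,A](g)=(1+O(1/R))\mu_A(f)$. Hence
$$\nu'_A(f)=(1+O(1/R))\mu_A(f), \tag{6.4}$$
and (W2) follows from Proposition 5.1(iii).

To prove (W3), write $\lambda_B-\lambda_A$ as
$$\big(\lambda[U_B,B]-\lambda[U_A,B]\big)+\big(\lambda[\Delta_A,B]-\lambda[\Delta_A,A]\big)+\big(\lambda[\mu_A,B]-\lambda[\mu_A,A]\big).$$
We estimate the three differences at $g$.

**3. Change of the functional.** By Proposition 5.1(i), (ii) and (6.3), the first difference is at most
$$\sum_{i=1}^{I-1}\frac{CR^{51}\varepsilon}{\rho_{i+1}}\,\rho_{i-1}\mu_A(f)\le CR^{57}\varepsilon\,\mu_A(f).$$

**4. Change of the weights in the defect.** Let $G$ be either function in (6.2), and put $H^B(z,w)=\Delta_A(\psi^{i,B}_{z,w})G(z,w)$. By Proposition 5.1(ii) and Lemma 4.5(i), $H^B$ is in $\mathcal C(\rho_i/6)$ in the variable $z$ and in $\mathcal C(\rho_{i+1}/6)$ in the variable $w$. For the same reasons, $H^B=e^{\pm CLR\varepsilon/\rho_{i+1}}H^A$. Applying (4.2) in each variable,
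$$\iint H^B\,d\nu^i_B\,d\nu_B^{i+1}=e^{\pm CLR\varepsilon/\rho_{i+1}}\iint H^A\,d\nu^i_A\,d\nu^{i+1}_A.$$
The integral on the right is at most $C\delta\rho_{i-1}\mu_A(f)$ by (6.3). The single integral is treated in the same way, with $g$ in place of $G$. So the second difference is at most
$$\sum_{i=1}^{I-1}\frac{CLR\varepsilon}{\rho_{i+1}}\,\delta\rho_{i-1}\mu_A(f)\le\frac{CL}R\,\varepsilon\,\mu_A(f).$$

**5. Change of the weights in the linear part.** Let $x$ lie in the support of $\mu_A$. For each $j\in\mathcal I$ we have $\operatorname{lip}(f\circ\pi_{A,\rho_j})\le4f(x)e^{d(x,\cdot)}$. So Lemma 4.5(iii) applies to $g$ at every scale $\rho_i$, with $\sigma=4f(x)$.

At the last scale we can do better. Suppose $\pi_{A,\rho_j}$ is constant on $\overline B_{\rho_j/2}(x)$. Then $\operatorname{lip}(f\circ\pi_{A,\rho_j})$ vanishes inside this ball. At all other points $z$ we have $d(x,z)\ge R\rho_{I-1}/2$, and so $e^{d(x,z)}\le e^{-R/4}e^{d(x,z)/\rho_{I-1}}$. Thus for $i=I$ we may take $\sigma=4(\alpha_A(x)+e^{-R/4})f(x)$.

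By (6.1) and Proposition 5.1(iii), the third difference is at most
$$CLR^2\varepsilon\,\big(I\delta+R^{-3}\big)\mu_A(f)\le\frac{CL}R\,\varepsilon\,\mu_A(f).$$

**6. Conclusion.** By Lemma 4.7, $\Pi^{\mathcal I}_Bf\le e^{3\varepsilon}g$. Since $\lambda_B\ge0$, Steps 3–5 and (6.4) give
$$\nu'_B(f)\le e^{3\varepsilon}\lambda_B(g)\le\exp\big(C(R^{57}+L/R)\varepsilon\big)\,\nu'_A(f).$$
This holds for all $\varepsilon\le s_J/L$, which suffices for (W3). ∎

**Corollary 6.2 (Slow weights).** *There is a weight system of speed $R^{58}$.*

*Proof.* Start from Lemma 4.3. As long as $L>R^{58}$, Proposition 6.1 at least halves the speed. ∎

## 7. Finite subsets of normed spaces

Fix a weight system of speed $L=R^{58}$. Its measures are supported only near $A$, so we first move them onto $A$. The entropy estimate below is a variant of the weighted Pinsker inequality of [7].

**Lemma 7.1 (Descent to the set).** *For $s>0$ and $A\in M(n)$, there is a Markov operator $D^s_A$, taking functions on $A$ to functions on $M$, with the following properties.*

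(i) *$D^s_A=S_A^{s/2}D_A^{s/2}$. In particular, $D^s_Ah\in\mathcal C(s/4)$ for $h\ge0$.*

(ii) *If $\operatorname{dist}(z,A)\le s$, then $D^s_A(e^{d(z,\cdot)/(Rs)})(z)\le e$.*

(iii) *If $f$ is $1$-Lipschitz on $M$ and $z$ is within $s$ of both $A$ and $B$, then $|D^s_Bf(z)-D^s_Af(z)|\le CR^{61}\varepsilon$.*

*Proof.* Let $u_j=2^{-j}s$. In this proof, a superscript $j$ refers to the scale $u_j$.

**1. Construction.** Run the Markov chain $z=z_0,z_1,\dots$ with transitions $S^1_A,S^2_A,\dots$. For $j\ge1$ we have $\operatorname{dist}(z_j,A)\le u_j/R$. By Lemma 4.5(ii), the expected step lengths are summable. So $z_j$ converges almost surely to a point $Z\in A$. Put $D^s_Ah(z)=\mathbb Eh(Z)$.

Property (i) is the Markov property. For (ii), apply Lemma 4.5(ii) at step $j$ with $\theta=u_j/(Rs)$, multiply the bounds, and use Fatou's lemma. In particular, $|D^s_Af(z)-f(z)|\le Rs$ whenever $f$ is $1$-Lipschitz and $\operatorname{dist}(z,A)\le s$.

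**2. An entropy estimate.** Fix $f$ and $z$ as in (iii). Put
$$h_j(x)=\sum_{a,a'\in A}|f(a)-f(a')|\,D^j_A1_a(x)\,D^j_A1_{a'}(x),\qquad b_j=\mathbb Eh_j(z_j).$$
Then $h_j\in\mathcal C(u_j/8)$. We claim that
$$\sum_{j\ge0}b_j/u_j\le32R\log n. \tag{7.1}$$

Let $\omega_j$ be the law of $Y=f(Z)$ given $z_0,\dots,z_j$, and let $F_j$ be its distribution function. Let $H_j\in[0,\log n]$ be the expected entropy of $\omega_j$. We have $h_j(z_j)=2\int F_j(1-F_j)$, and $F_j$ is a martingale. Hence
$$b_j-b_{j+1}=2\,\mathbb E\int(F_{j+1}-F_j)^2 .$$

Let $\mathsf K$ be the relative entropy of $\omega_{j+1}$ with respect to $\omega_j$, so that $\mathbb E\mathsf K=H_j-H_{j+1}$. Let
$$\mathsf h^2=\sum_y\big(\sqrt{\omega_{j+1}(y)}-\sqrt{\omega_j(y)}\big)^2\le\min(2,\mathsf K).$$
Since $|\sqrt{F_{j+1}}-\sqrt{F_j}|\le\mathsf h$, we have $(F_{j+1}-F_j)^2\le2\mathsf h^2(F_{j+1}+F_j)$. The same holds with $1-F$ in place of $F$. Use the first bound to the left of $y_j=f(z_j)$ and the second to the right. This gives
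$$\int(F_{j+1}-F_j)^2\le2\mathsf h^2\big(\omega_{j+1}(|Y-y_j|)+\omega_j(|Y-y_j|)\big).$$

By (ii), $\omega_j(e^{|Y-y_j|/(Ru_j)})\le e$. The variational inequality for relative entropy then gives
$$\omega_j(|Y-y_j|)\le Ru_j,\qquad \omega_{j+1}(|Y-y_j|)\le Ru_j(\mathsf K+1).$$
So the integral is at most $2Ru_j\mathsf h^2(\mathsf K+2)\le8Ru_j\mathsf K$. Thus $0\le b_j-b_{j+1}\le16Ru_j(H_j-H_{j+1})$. Since $b_j\to0$,
$$\sum_j\frac{b_j}{u_j}\le2\sum_j\frac{b_j-b_{j+1}}{u_j}\le32R\log n.$$

**3. Comparison of two sets.** Assume $\varepsilon>0$. If $LR\varepsilon>s/2$, then (iii) follows from the last estimate of Step 1. Otherwise, let $m\ge1$ be the largest index with $u_m\ge LR\varepsilon$. Then
$$D^0_Bf-D^0_Af=\sum_{j=1}^mS^1_B\cdots S^{j-1}_B(S^j_B-S^j_A)D^j_Af+S^1_B\cdots S_B^m(D^m_Bf-D^m_Af).$$
By Step 1, the last term is at most $2Ru_m\le4LR^2\varepsilon$ in absolute value.

For a given $x$, put $y=D^{j-1}_Af(x)$. Apply Lemma 4.5(i) to $D^j_A(f-y)_+$ and to $D^j_A(y-f)_+$. We get
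$$|(S^j_B-S^j_A)D^j_Af(x)|\le\frac{CLR\varepsilon}{u_j}D^{j-1}_A|f-y|(x)\le\frac{CLR\varepsilon}{u_j}h_{j-1}(x).$$
Since $\sum_{i\le m}2LR\varepsilon/u_i\le4$, repeated use of Lemma 4.5(i) also gives
$$S^1_B\cdots S_B^{j-1}h_{j-1}(z)\le e^4S^1_A\cdots S_A^{j-1}h_{j-1}(z)=e^4b_{j-1}.$$
By (7.1), the whole sum is at most $CLR^3\varepsilon=CR^{61}\varepsilon$. ∎

**Definition 7.2 (Cluster measure).** For $s>0$ and nonempty $Q\subset A$, define a measure on $A$ by
$$m^s_{A,Q}(h)=\int N^s_A(1_Q\varphi^s_{A,z})\,D^s_Ah(z)\,d\nu^s_A(z).$$
It increases with $Q$.

The next lemma says that the mass of a cluster controls its diameter. This is what makes the bound in Theorem A a sum rather than a product.

**Lemma 7.3 (Mass of a cluster).** *Let $Q$ be a $\tau$-cluster of $A$, where $t(A)\le\tau\le s/4$. Put $m=m^s_{A,Q}$ and $w_Q=(\operatorname{dist}(\cdot,Q)-2R^2s)_+$. Then*
$$1\le|m|\le C\min(n,1+k\tau/s),\qquad \operatorname{diam}Q\le Cs|m|,\qquad m(w_Q)\le s/n.$$

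*Proof.* By sublinearity, $|m|\ge N^s_A(1_Q)\ge1$.

Let $a_0$ be an endpoint of a diameter of $Q$. For each integer $0\le i\le\operatorname{diam}Q/s$, there is $a_i\in Q$ with $|d(a_0,a_i)-is|\le s$, because $Q$ is connected by steps of length at most $s$. For every $y$,
$$\sum_ie^{-d(a_i,y)/s}\le\sum_ie^{1-|i-d(a_0,y)/s|}\le C.$$
Summing the covering constraints at the points $a_i$ gives $\operatorname{diam}Q/s\le CN^s_A(1_Q)$.

By Lemma 1.2(ii), there is $Y\subset Q$ with $|Y|\le\min(n,1+12k\tau/s)$ such that every point of $Q$ is within $s$ of $Y$. Then $N^s_A(1_Q\varphi^s_{A,z})\le e^3\sum_{y\in Y}\varphi^s_{A,z}(y)$. By Lemma 7.1(i),
$$m(h)\le e^3\sum_{y\in Y}D^{2s}_Ah(y)\qquad\text{for } h\ge0 .$$
Taking $h=1$ gives the upper bound on $|m|$. For each $y\in Y$ we have $w_Q\le2Rs\,e^{-R}e^{d(y,\cdot)/(2Rs)}$. So Lemma 7.1(ii) gives $m(w_Q)\le2e^4nRse^{-R}\le s/n$. ∎

*Proof of Theorem A.* Embed $X$ linearly and isometrically in some $M=\ell^\infty(\Gamma)$. Let $s(\tau)$ be the least integer power of $2$ that is at least $R^{59}\tau=LR\tau$. Let $\gamma_{A,a}(\tau)\in\operatorname{Conv}(A)$ be the barycenter of the normalized measure $m^{s(\tau)}_{A,Q}$, where $Q=Q^A_\tau(a)$. We verify Lemma 1.3 with $K=C(k+R^{62})$.

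For $\tau\in[t,2t]$, the function $s(\tau)$ takes two values, both in $[R^{59}t,4R^{59}t]$. By Lemmas 1.2(ii) and 7.3,
$$\|\gamma_{A,a}(\tau)-a\|\le\operatorname{diam}Q+2R^2s+s\le C(k+R^{61})t.$$
This is condition (a).

For (b), extend $\xi$ to a $1$-Lipschitz function $f$ on $M$. Take $B,b,\tau$ as in (b) and let $s=s(\tau)$. Put $Q^\pm=Q^A_{\tau\pm2\varepsilon}(a)$, $m^\pm=m^s_{A,Q^\pm}$ and $Q'=Q^B_\tau(b)$.

**1. Transfer to $A$.** Define a measure on $A$ by
$$m'(h)=\int N^s_B(1_{Q'}\varphi^s_{B,z})\,D^s_Ah(z)\,d\nu^s_B(z).$$
By Lemma 7.1(iii), the mean of $f$ under $m'$ differs from $\xi(\gamma_{B,b}(\tau))$ by at most $CR^{61}\varepsilon$.

By Lemmas 1.2(i), 4.5(i) and 4.6(ii), the factor $N^s_B(1_{Q'}\varphi^s_{B,z})$ lies between the corresponding factors for $(A,Q^-)$ and $(A,Q^+)$, up to $e^{\pm CLR\varepsilon/s}$. For $h\ge0$, the integrands defining $m^\pm(h)$ are in $\mathcal C(s/5)$. So (4.2) gives
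$$e^{-\theta}m^-\le m'\le e^\theta m^+,\qquad \theta=C\varepsilon/t\le C.$$
The measure $m^s_{A,Q}$ satisfies the same inequalities, by monotonicity.

**2. Comparison of means.** Let $m$ be either $m'$ or $m^s_{A,Q}$. Let $\bar f$ and $\bar f^+$ be the means of $f$ under $m$ and $m^+$. Put $\beta=\operatorname{diam}Q^++2R^2s$ and $w=w_{Q^+}$.

Then $|f-f(a)|\le\beta+w$, and Lemma 7.3 gives $|\bar f-f(a)|\le\beta+e^{2\theta}s\le C\beta$. Moreover,
$$|m^+|(\bar f^+-\bar f)=(m^+-e^{-\theta}m)(f-\bar f),\qquad 0\le m^+-e^{-\theta}m\le(m^+-m^-)+2\theta m^+.$$
Also $(m^+-m^-)(w)$ is at most $s/n$, and it vanishes if $Q^+=Q^-$. Therefore
$$|\bar f^+-\bar f|\le C\theta\beta+C\beta\,\frac{|m^+|-|m^-|}{|m^+|}+\frac sn\big(|Q^+|-|Q^-|\big). \tag{7.2}$$

**3. The function $V$.** The first term of (7.2) is at most $C(k+R^{61})\varepsilon$. For $\sigma\in[t,2t]$, let $m_\sigma=m^s_{A,Q^A_\sigma(a)}$ and
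$$V_s(\sigma)=C\Big(s|m_\sigma|+R^2s\log|m_\sigma|+\frac sn|Q^A_\sigma(a)|\Big).$$
We have $\beta\le Cs|m^+|+2R^2s$ by Lemma 7.3, and $1-|m^-|/|m^+|\le\log(|m^+|/|m^-|)$. So the last two terms of (7.2) are at most $V_s(\tau+2\varepsilon)-V_s(\tau-2\varepsilon)$.

The function $V_s$ is nonnegative and nondecreasing. By Lemma 7.3,
$$V_s(2t)\le C(kt+R^3s)\le C(k+R^{62})t.$$
Let $V$ be twice the sum of $V_s$ over the two values of $s$. Applying (7.2) to both choices of $m$ gives condition (b).

Lemma 1.3 now gives the retraction, since $R\le C\log n$. The last assertion of the theorem follows from (0.1). ∎

As in [12], the inclusion $r(A)\subset\operatorname{Conv}(A)$ carries the result beyond normed spaces. A *$K$-Lipschitz barycenter* on a metric space $Y$ is a map from finitely supported probability measures to $Y$ that sends the Dirac measure at $y$ to $y$ and is $K$-Lipschitz for the Wasserstein distance $W_1$. Hadamard spaces have one with $K=1$.

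**Corollary 7.4 (Barycentric spaces).** *If $Y$ has a $K$-Lipschitz barycenter, then $\Lambda_{n,k}(Y)\le CK(k+\log^{62}n)$. In particular, for a Hadamard space with more than one point, $\Lambda_{n,k}$ has order $k$ whenever $k\ge\log^{62}n$.*

*Proof.* Embed $Y$ in its Lipschitz-free space by Dirac measures. There the convex hull of $Y$ is the space of finitely supported probability measures with the distance $W_1$. Apply Theorem A, and then apply the barycenter to each point of $r(A)$. The lower bound is (0.1). ∎

## 8. Further questions

For general normed spaces, the order of $\Lambda_{n,k}$ remains undetermined only when $k<\log^{62}n$.

**Question 8.1.** Is $\Lambda_{n,k}(X)\le C(k+\log n)$ for every normed space $X$? Is there a normed space for which $\Lambda_{n,1}(X)$ grows faster than $\sqrt{\log n}$?

**Question 8.2.** By [3] and Theorem C, $n-3\le\Lambda_{n,n-1}(X)\le2n-1$ for $X\ne\{0\}$. Does $\Lambda_{n,n-1}(X)/n$ tend to $1$ for every such $X$?
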